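\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PP}{{\cal P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\vep{\varepsilon}
\def\vf{\varphi}

\begin{center} {\Large \bf
EXCITATION OF A MOVING TRAP\\[1mm] OF ARBITRARY SHAPE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We obtain a non-perturbative bound on the probability of exciting the ground state of a moving trap, for an arbitrary law of motion. It holds for any trap shape and any number of interacting particles, and it contains only the acceleration, the total mass and the energy gap $\Delta$. We then find how small the probability can be made if the trap shape is unknown and the gap is known only within some range. For a displacement $d$ in a long time $T$, the optimal exponent is $\pi\Delta T/(2\ln T)$ if $d\ll T\ln T$, and $\sqrt2\,\Delta^{3/2}T^2/(3d)$ if $d\gg T\ln T$ (in natural units). Explicit laws of motion attain these constants, and we prove that no law can exceed them. In particular, the decay $e^{-\Delta T}$, which is possible for all harmonic traps simultaneously, is impossible for general traps.
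\end{abstract}

\section{Introduction}

Transitions caused by the motion of a confining potential are completely known when the potential is harmonic. The transition probabilities of the forced oscillator were found in the 1950s \cite{Ludwig,Husimi,Schwinger}. Dodonov \cite{Dodonov} showed that the same Laguerre formula describes an oscillator with an arbitrarily moving center, its only parameter being the Fourier component of the acceleration at the oscillator frequency. Trajectories that cancel this component were used for the transport of ions and atoms in \cite{Reichle,Couvert,Torron}, and trajectories that suppress it in a frequency window were constructed in \cite{Guery}. Anharmonic corrections were treated perturbatively, or for selected potentials, in \cite{Torron,Palmero,Zhang,Li}. The robustness of broad-window trajectories against anharmonicity was listed as an open question in the review \cite{Qi}.

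General estimates are provided by adiabatic theorems. Exponentially small errors for Hamiltonians analytic in time were established in \cite{Joye,Nenciu,Martinez}. Switching in a finite time was studied in \cite{Lidar,Elgart}, and errors of the form $\exp[-cT/(\ln T)^q]$ were obtained recently in the context of phase estimation \cite{Schmidhuber}. These results do not identify the best law of motion. Moreover, the inertial potential is unbounded, so that it can remove particles from the trap by tunnelling \cite{Oppenheimer,Keldysh,PPT}.

Here we extend the problem of \cite{Dodonov}, for the initial ground state, from the oscillator to {\em all\/} traps with an energy gap. An exact formula cannot be expected in this generality. We find instead a universal bound, together with the exact exponents of the least excitation that can be guaranteed. To our knowledge, neither was known before.

Several tools are borrowed. The weighted estimates follow Agmon \cite{Agmon}, and the view of non-adiabatic transitions as tunnelling in energy is due to Martinez \cite{Martinez}. The continuation of ionization amplitudes to complex time goes back to \cite{Keldysh,PPT}. Our smoothing function and the factor $T/\ln T$ have counterparts in the double exponential quadrature of Takahasi and Mori \cite{Takahasi}, whose optimality for functions analytic in a strip was studied by Sugihara \cite{Sugihara}. In our problem such analyticity is not assumed; it has to be deduced from the smallness of the excitation.

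\section{Excitation probability in a trap of unknown shape}

We put $\hbar=1$ and the total mass $\sum m_j=1$, and we measure time in units of a fixed inverse reference frequency. Let
\be
H=\sum_{j=1}^N {\bf p}_j^2/(2m_j)+V({\bf r}_1,\ldots,{\bf r}_N),
\ee
where $V$ includes the trap and the translation-invariant interactions. The particles may be bosons or fermions. They may have finitely many internal states, in which case $V$ is a Hermitian matrix. We assume that $V$ is locally integrable and that its negative part is form-bounded by the kinetic energy with relative bound less than one. We speak of a {\em trap with gap\/} $\Delta$ if $H$ has a non-degenerate ground state $\vf$, whose energy we take as zero, and the remaining spectrum lies in $[\Delta,\infty)$.

The trap is displaced along a fixed axis by $b(t)$. A {\em law of motion\/} is a smooth function $b$, equal to $0$ for $t\le0$ and to $d$ for $t\ge T$. After the extended Galilean transform \cite{Greenberger,Dodonov} the Hamiltonian becomes
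\be
H+a(t)X,\qquad a=\ddot b,
\label{Ht}
\ee
where $X$ is the center-of-mass coordinate along the axis. The propagator is defined through the gauge-equivalent Hamiltonian $H-\dot b\,p_{\rm tot}$, whose form domain is constant \cite{Kisynski}. For the solution with $\psi(0)=\vf$, the excitation probability is
\[
P=\|Q\psi(T)\|^2,\qquad Q=1-|\vf\rangle\langle\vf|.
\]
Writing $\hat a(\nu)=\int a(t)e^{i\nu t}dt$, the result of \cite{Dodonov} for an oscillator of frequency $\omega$ gives
\be
P=1-e^{-\gamma},\qquad \gamma=|\hat a(\omega)|^2/(2\omega).
\label{harm}
\ee
Our first main result replaces (\ref{harm}) for an arbitrary trap.

\medskip\noindent
{\bf Theorem 1.} {\em For each $0<\delta<1$ there are positive constants $\alpha_0$ and $C$, depending only on $\delta$, with the following property. Let $A(z)$ be real on the real axis and analytic in the strip $|\im z|\le h$, where $h\Delta\ge1$. Suppose that in this strip
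\[
|A(z)|\le\alpha\le\alpha_0\Delta^{3/2},\qquad \int|A(t+iy)|\,dt\le\Lambda .
\]
Then, for every trap with gap $\Delta$, every law of motion and every $0<\sigma<(1-\delta)\Delta$,
\be
\sqrt P\le\frac{C}{\sqrt\Delta}\left\{\int|a-A|\,dt+\Lambda e^{-\sigma h}
+\Lambda\exp\left(-\frac{2\sqrt2\,[(1-\delta)\Delta-\sigma]^{3/2}}{3\alpha}\right)\right\}.
\label{bound}
\ee}

Here $A$ is any part of the acceleration whose Fourier transform decays like $e^{-h|\nu|}$. The three terms describe the direct action of the remainder $a-A$, the absorption of many low-frequency quanta, and tunnelling.

Let $\PP_b(\Delta)$ be the supremum of $P$ over all traps with gap $\Delta$. It is a non-increasing function of $\Delta$. Our second main result shows that (\ref{bound}) leads to the best possible exponents.

\medskip\noindent
{\bf Theorem 2.} {\em Let $T\to\infty$, with $d=d(T)$ bounded below by a positive constant.

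{\rm (a)} Suppose that $d=o(T\ln T)$. If $c<\pi/2$, then for all large $T$ there is a law of motion with
\be
\PP_b(\Delta)\le\exp(-c\,\Delta T/\ln T)\quad\mbox{for all }1\le\Delta\le2 .
\label{short}
\ee
If $c>\pi/2$, then for all large $T$ there is no such law.

{\rm (b)} Suppose that $d/(T\ln T)\to\infty$ and $d\le T^{2-\vep}$ for some fixed $\vep>0$. If $c<\sqrt2/3$, then for all large $T$ there is a law of motion with $|a|\le1$ and
\be
\PP_b(\Delta)\le T^3\exp(-c\,\Delta^{3/2}T^2/d)\quad\mbox{for all }0<\Delta\le2 .
\label{long}
\ee
If $c>\sqrt2/3$, then for all large $T$ there is no such law.}

\medskip
The restriction $|a|\le1$ can be replaced by any fixed bound. For a single prescribed gap, part (a) and the monotonicity of $\PP_b$ give
\be
e^{-(\pi+o(1))T/\ln T}\le\inf_b\PP_b(1)\le e^{-(\pi/2-o(1))T/\ln T}.
\label{single}
\ee

\section{Upper bound for an arbitrary law of motion}

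To prove Theorem 1, we rescale time and length so that $\Delta=1$, and put $\eta=\delta/5$. Constants in this section depend only on $\delta$. The plan is to construct an almost exact solution that equals the ground state at $t=\pm\infty$.

\subsection{Localization due to the gap}

Expressions containing $H$ are understood as quadratic forms. For a real bounded Lipschitz function $\kappa(X)$ and $w=e^\kappa u$, differentiation gives
\be
\re\langle e^{2\kappa}u,Hu\rangle=\langle w,Hw\rangle-\tfrac12\|\kappa'w\|^2,
\qquad
\langle\kappa\vf,H\kappa\vf\rangle=\tfrac12\|\kappa'\vf\|^2 .
\label{IMS}
\ee
The gap means that $\langle w,Hw\rangle\ge\|w\|^2-|\langle\vf,w\rangle|^2$. Applying the second identity to truncations of $X$, we see that the variance of $X$ in the state $\vf$ is at most $1/2$. A shift of $X$ changes only the phase of $\psi$, so we may assume $\|X\vf\|^2\le1/2$.

Now let $\kappa\ge0$ vanish for $|x|\le r=\eta^{-1/2}$. Chebyshev's inequality gives $\|(1-e^{-\kappa})\vf\|^2\le\eta/2$. Hence $|\langle\vf,w\rangle|^2\le2|\langle\vf,u\rangle|^2+\eta\|w\|^2$, and
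\be
\re\langle e^{2\kappa}u,Hu\rangle\ge\langle w,(1-\eta-\kappa'^2/2)w\rangle-2|\langle\vf,u\rangle|^2 .
\label{Agmon}
\ee
Unbounded weights are included by using $\min(\kappa,n)$ and letting $n\to\infty$. Taking $u=\vf$, we find
\be
\|e^\kappa\vf\|^2\le2/\eta\quad\mbox{whenever}\quad\kappa'^2/2\le1-2\eta .
\label{decay}
\ee

Define $R$ by $\alpha R=1-\sigma-5\eta$, and let $Y=\max(-R,\min(X,R))$. From now on $\kappa$ is the even function that vanishes on $[-r,r]$ and obeys
\[
\kappa'(x)=\sqrt{2[1-\sigma-4\eta-\alpha\min(x,R)]}\quad\mbox{for }x>r .
\]
We write $\|u\|_\kappa=\|e^\kappa u\|$. Integration gives $\kappa(x)\ge\sqrt{2\eta}\,(|x|-r)$ for all $x$, and
\be
\kappa(x)\ge\Theta-\sqrt2\,r+\sqrt{2\eta}\,(|x|-R)\quad\mbox{for }|x|\ge R,\qquad
\Theta=\frac{2\sqrt2\,(1-\sigma-\delta)^{3/2}}{3\alpha}.
\label{Theta}
\ee
Using (\ref{decay}) with the steeper weight of constant slope $\sqrt{2(1-2\eta)}$, we also have $\|(1+|X|)\vf\|_\kappa\le C$.

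By construction, $1-\eta-\kappa'^2/2-\alpha|Y|\ge\sigma+3\eta$ everywhere. Therefore (\ref{Agmon}) yields
\[
(\sigma+3\eta)\|u\|_\kappa\le\|(H+A(z)Y)u\|_\kappa\quad\mbox{for }u\perp\vf .
\]
The operator ${\cal L}(z)=Q(H+A(z)Y)Q$ is invertible on the subspace $u\perp\vf$, since $\alpha R<1$. On this subspace it differs from $H+AY$ by the term $A\langle\vf,Yu\rangle\vf$, whose weighted norm is at most $C\alpha\|u\|$. For small $\alpha_0$ we conclude that
\be
\|{\cal L}(z)^{-1}u\|_\kappa\le(\sigma+2\eta)^{-1}\|u\|_\kappa .
\label{res}
\ee

\subsection{An almost exact solution}

We replace $i\partial_t$ by a bounded operator $D$. It multiplies Fourier transforms by the triangular wave
\[
\mu(\nu)=\frac{8\sigma}{\pi^2}\sum_{j=0}^\infty\frac{(-1)^j}{(2j+1)^2}\sin\frac{(2j+1)\pi\nu}{2\sigma},
\]
which equals $\nu$ for $|\nu|\le\sigma$ and has slope $\pm1$. Thus $D$ is a combination of real time shifts, and the absolute values of its coefficients add up to $\sigma$. This is the classical device of M.~Riesz for proving Bernstein's inequality \cite{Boas}.

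Consider the equation
\be
\chi={\cal L}^{-1}\left[D\chi-A\,QY\vf+A\langle\vf,Y(\vf+\chi)\rangle\chi\right]
\label{fix}
\ee
for functions $\chi(z)\perp\vf$ that are analytic in the strip, continuous up to its boundary, and satisfy $\sup\|\chi\|_\kappa\le1$. By (\ref{res}), both the norm and the Lipschitz constant of the right-hand side are at most $(\sigma+C\alpha)/(\sigma+2\eta)$. For small $\alpha_0$ this is at most $(\sigma+\eta)/(\sigma+2\eta)<1$, so the iterations starting from $\chi=0$ converge to a solution. Integrating the same estimate along horizontal lines, first for the iterates, we get
\be
\int\|\chi(t+iy)\|_\kappa\,dt\le C\Lambda,\qquad|y|\le h .
\label{L1}
\ee
On the real axis $\chi$ is uniformly continuous, so $\chi(t)\to0$ as $t\to\pm\infty$.

Put $\xi=\vf+\chi$ and $\tilde\psi=e^{-i\theta}\xi$, where $\dot\theta=A\langle\vf,Y\xi\rangle$ and $\theta(-\infty)=0$. Equation (\ref{fix}) says that $D\chi=H\chi+AY\xi-\dot\theta\xi$. Consequently,
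\[
(i\partial_t-H-aX)\tilde\psi=e^{-i\theta}\rho,\qquad
\rho=(i\partial_t-D)\chi-A(X-Y)\xi-(a-A)X\xi .
\]
We have $\|\xi\|_\kappa\le C$. Hence $\|X\xi\|\le C$, and (\ref{Theta}) gives $\|(X-Y)\xi\|\le Ce^{-\Theta}$.

In the first term of $\rho$ we shift the Fourier integral to $\im z=h$ for $\nu>0$ and to $\im z=-h$ for $\nu<0$. This term becomes $k_+*\chi(\cdot+ih)+k_-*\chi(\cdot-ih)$, where $\hat k_\pm=[\nu-\mu(\nu)]e^{-h|\nu|}$ for $\pm\nu>\sigma$ and $\hat k_\pm=0$ otherwise. The elementary inequality $\|k\|_1^2\le C\|\hat k\|_2\|\hat k'\|_2$ gives $\|k_\pm\|_1\le Ce^{-\sigma h}$. With (\ref{L1}),
\[
I\equiv\int\|\rho\|\,dt\le C\left(\int|a-A|\,dt+\Lambda e^{-\sigma h}+\Lambda e^{-\Theta}\right).
\]

Duhamel's formula applies, because $e^{i\dot bX}\tilde\psi$ is continuous in the form domain and continuously differentiable in norm. Since $\|\xi\|\ge1$, we have $|e^{-i\theta}|\le\|\tilde\psi\|\le1+\|\tilde\psi-\psi\|$. Gronwall's inequality then gives $\|\tilde\psi-\psi\|\le e^I-1$ at all times. As $t\to\infty$, $Q\tilde\psi\to0$, whereas $\|Q\psi\|=\sqrt P$. Thus $\sqrt P\le\min(1,e^I-1)\le2I$, which proves Theorem 1.

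\section{Optimal laws of motion}

Choose a smoothing time $\tau<T$ and put
\be
K(t)=\exp\left[-\cosh\frac{\pi t}{2h_0}\right],\qquad h_0=\frac{\pi\tau}{4\ln\tau}.
\ee
Let $0\le\zeta\le1$ be a smooth cutoff, equal to $1$ for $|t|\le\tau/2-1$ and to $0$ for $|t|\ge\tau/2$. Let $a_{\rm sq}$ equal $a_0$ on $(\tau/2,T/2)$, equal $-a_0$ on $(T/2,T-\tau/2)$, and vanish elsewhere, with $a_0=4d/(T-\tau)^2$. We take
\be
a=Z^{-1}a_{\rm sq}*(\zeta K),\qquad A=Z^{-1}a_{\rm sq}*K,\qquad Z=\int\zeta K\,dt .
\label{law}
\ee
This acceleration moves the trap from rest to rest over the distance $d$ in time $T$, and $|a|\le a_0$. Where $\zeta\ne1$, the hyperbolic cosine exceeds $\tau/3$ for large $\tau$. Hence $\int|a-A|\,dt\le Ca_0Te^{-\tau/3}$.

For $h=\vartheta h_0$ with fixed $0<\vartheta<1$, we may use in Theorem 1
\[
\alpha=(1+o(1))c_\vartheta a_0,\qquad\Lambda=\alpha T,\qquad
c_\vartheta=\frac{\int e^{-\cos(\pi\vartheta/2)\cosh x}dx}{\int e^{-\cosh x}dx}.
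\]
The constant $c_\vartheta$ is finite and tends to $1$ as $\vartheta\to0$. In both cases below, $\sigma=(1-2\delta)\Delta$ or $\sigma=\delta\Delta$, with $\delta$ small and fixed, and the first term in (\ref{bound}) is negligible.

{\em Short distances.} Take $\tau=(1-\delta)T$, $\vartheta=1-\delta$ and $\sigma=(1-2\delta)\Delta$. Then $1/\alpha\gg T/\ln T$, so the third term is negligible too. The second term gives (\ref{short}) for every $c<(\pi/2)(1-2\delta)(1-\delta)^2$.

{\em Long distances.} Take $\tau=\delta T$, $\vartheta=\delta$ and $\sigma=\delta\Delta$. If $\Delta^{3/2}T^2/d\le\ln T$, inequality (\ref{long}) is trivial. Otherwise $\Delta\ge T^{-2/3}$, the hypotheses of Theorem 1 hold, and $C^2\Lambda^2/\Delta=o(T^3)$. Now $\sigma h\gg\Delta^{3/2}T^2/d$, so the third term dominates. It gives (\ref{long}) for every $c<(\sqrt2/3)(1-2\delta)^{3/2}(1-\delta)^2/c_\delta$.

Letting $\delta\to0$ proves the existence statements of Theorem 2.

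\section{Lower bounds for all laws of motion}

In this section $\ell=\ln T$, and $T$ is large. Let $L$ be an odd multiple of $\pi$ in $[T^3,T^3+7]$. Constants $C$ do not depend on $T$ or on the law of motion.

\subsection{Test traps}

It suffices to consider one particle on a line with two internal states:
\be
H_\lambda=\begin{pmatrix}H_1&\lambda g(x)\\ \lambda g(x)&H_2+\nu\end{pmatrix},\qquad
H_1=\frac{p^2+9x^2-3}{2}.
\ee
Here $g$ is real, $|g|\le1$ and $\nu\ge1/T$. The operator $H_2$ is either $H_1$ or $p^2/2$. For real $|\lambda|\le1/L$, the min-max principle shows that this trap has gap $\min(\nu,3)-2/L$.

Let $\vf$ now denote the ground state of $H_1$, and let $U_j(t)$ be the propagator of $H_j+a(t)x$ from time $0$. Put $c_0=\langle\vf,U_1(T)\vf\rangle$ and
\[
E(t)=U_2(t)^{-1}g\,U_1(t)\vf\quad(t\le T),\qquad E(t)=c_0U_2(t)^{-1}g\vf\quad(t>T).
\]
For $\nu>0$, the Fourier transform of the bounded function $E$ is
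\be
\hat E(\nu)=-i(H_2+\nu)^{-1}g\vf+\int_0^Te^{i\nu t}E\,dt+ic_0e^{i\nu T}U_2(T)^{-1}(H_2+\nu)^{-1}g\vf .
\label{Ehat}
\ee

\noindent
{\bf Lemma 1.} {\em For $\nu\ge1/T$,
\be
\|\hat E(\nu)\|\le CT^4\left[\PP_b\big(\min(\nu,3)-2/L\big)^{1/2}+e^{-T}\right].
\label{first}
\ee}

{\em Proof.} Let $\Pi_\lambda$ be the Riesz projection on the ground state of $H_\lambda$, and let $U_\lambda$ be the propagator of $H_\lambda+ax$ from $0$ to $T$. The function $M(\lambda)=(1-\Pi_\lambda)U_\lambda\Pi_\lambda$ is analytic and bounded by $C$ for complex $|\lambda|\le2/L$. Indeed, $\|U_\lambda\|\le e^{|\lambda|T}$, and the resolvent series gives $\|\Pi_\lambda\|\le2$. For real $\lambda$, $\|M(\lambda)\|=\sqrt P$.

On $[-1/L,1/L]$, the Taylor polynomial of degree $\lceil2T\rceil$ approximates $M$ within $Ce^{-T}$. Bernstein's inequality for this polynomial bounds $\|M'(0)\|$ by the right-hand side of (\ref{first}).

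Finally, $\Pi_0'\vf=-(H_2+\nu)^{-1}g\vf$, a vector in the second internal state. Differentiating the three factors of $M$, we find that the second component of $M'(0)\vf$ is $-ie^{-i\nu T}U_2(T)\hat E(\nu)$. \hfill$\square$

\subsection{Small excitation implies analyticity}

Let $F$ be the classical displacement in the oscillator $H_1$:
\be
\ddot F+9F=-a,\qquad F(0)=\dot F(0)=0 .
\label{F}
\ee
Suppose that $T^\vep\le h\le T/2$ for some fixed $\vep>0$, and that
\be
\PP_b(\Delta)\le e^{-2h\Delta}\quad\mbox{for }1\le\Delta\le2 .
\label{hyp}
\ee
The sign $\lesssim$ will denote an inequality up to a factor $e^{o(h)}$. We put
\[
s=2h+2\max_{[0,T]}|F|,\qquad y_n=h[1-(2/3)^n].
\]

\noindent
{\bf Lemma 2.} {\em Under assumption (\ref{hyp}), there is a real trigonometric polynomial $u$ of period $L$ such that $|u-\sin(F/s)|\lesssim e^{-h}$ on $[T-L,L]$. For each fixed $n\ge0$ and large $T$,
\be
|u(z)|\le\exp(2\ell^{\,n+1})\quad\mbox{for }|\im z|\le y_{n+1}.
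\label{strip}
\ee
Moreover, $|u|\lesssim e^{-h}$ on $[T-L,0]\cup[T,L]$, and $\max_{[0,T]}|u|\ge T^{-C}$.}

\medskip
{\em Proof.} Write $\nu_*=\min(|\nu|,2)$.

{\em Step 1: harmonic traps.} Equations (\ref{harm}) and (\ref{hyp}) give $|\hat a(\nu)|\le2|\nu|^{1/2}e^{-h\nu_*}$ for $|\nu|\ge1$. In particular, $F$ and $\dot F$ are $O(e^{-2h})$ for $t\ge T$. Cut $F$ off smoothly on $[T,T+1]$ and call the result $\tilde F$. By (\ref{F}), its Fourier transform is $O(|\nu|^{-3/2}e^{-2h})$ for $|\nu|\ge4$.

Continue $\tilde F/s$ with period $L$, and let $\Phi$ be the part of its Fourier series with $|\nu|<4$. Then $|\Phi-\tilde F/s|\le Ce^{-2h}$, so that $|\Phi(t+iy)|\le e^{4|y|}$. Thus $f=\sin\Phi$ is bounded by a constant $C_0$ for $|y|\le1$. The Fourier coefficients of its powers therefore obey $|(f^j)_\nu|\le C_0^je^{-|\nu|}$.

{\em Step 2: anharmonic traps.} Take $H_2=H_1$ and $g=\cos kx$ or $g=\sin kx$, with $|k|\le1$. For $0\le t\le T$,
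\[
\langle\vf,E(t)\rangle=G(F(t)),\qquad G(F)=\langle\vf,g(x+F)\vf\rangle=e^{-k^2/12}g(F).
\]
Since $\|U_1(T)\vf-c_0\vf\|\le e^{-2h}$, formula (\ref{Ehat}) gives, for $\nu\ge1$,
\[
\langle\vf,\hat E(\nu)\rangle=\int_0^Te^{i\nu t}[G(F(t))-G(0)]\,dt+O(e^{-2h}).
\]
By the choice of $L$, each frequency $\nu\in(2\pi/L)\mathbb Z$ with $|\nu|\ge1$ satisfies $|\nu|\ge1+\pi/L$. For these frequencies Lemma 1 and (\ref{hyp}) imply
\[
\left|\int_0^Te^{i\nu t}\left(e^{ikF}-1\right)dt\right|\lesssim e^{-h\nu_*}.
\]
For $j\le h$, the function $\sin^j(F/s)$ is a combination of the functions $e^{ikF}-1$ with $|k|\le j/s\le1$. The absolute values of the coefficients add up to at most one. Combining this with Step 1, we obtain for $1\le j\le h/\ell$
\be
|(f^j)_\nu|\lesssim e^{-h\nu_*}\quad(|\nu|\ge1),\qquad\sum_{|\nu|\ge2}|(f^j)_\nu|\lesssim e^{-2h}.
\label{coef}
\ee
In the sum, the bound of Step 1 is used for $|\nu|>3h$.

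Write $f^j=u_j+r_j$, where $u_j$ contains the frequencies $|\nu|<1$, and put $u=u_1$. By (\ref{coef}), $|r_1|\lesssim e^{-h}$ on the real axis. This proves the approximation property and the smallness of $u$ outside $[0,T]$. Integrating (\ref{F}) twice gives $d\le(1+5T^2)\max_{[0,T]}|F|$, whence $\max_{[0,T]}|u|\ge T^{-C}$.

{\em Step 3: continuation.} Put $J_n=\lfloor h/\ell^{\,n+1}\rfloor$. We show by induction that
\be
|(u_j)_\nu|\lesssim e^{-y_n|\nu|}\quad\mbox{for }j\le J_n .
\label{ind}
\ee
This is trivial for $n=0$. Assume it for some $n$, and consider, for $j<J_n$,
\[
e_j=u\,u_j-u_{j+1}=r_{j+1}-r_1u_j-u\,r_j-r_1r_j .
\]
The first expression shows that $e_j$ contains only frequencies $|\nu|<2$. We estimate the coefficients of the second expression at these frequencies, multiplied by $e^{y_{n+1}|\nu|}$. By (\ref{coef}), the terms $r_{j+1}$ and $r_1r_j$ contribute $\lesssim e^{-(h-y_{n+1})}$.

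In a mixed term, let the factor $r$ carry the frequency $\nu'$. Then $|\nu-\nu'|<1$, $\nu'_*\ge1$ and $|\nu|\le\nu'_*+|\nu-\nu'|$. The resulting exponent is
\[
-h\nu'_*-y_n|\nu-\nu'|+y_{n+1}|\nu|\le-(h-y_{n+1})+(y_{n+1}-y_n)=-(h-y_n)/3 .
\]
The number of terms is polynomial in $T$. Hence $|e_j(z)|\le1$ in the strip $|\im z|\le y_{n+1}$.

Now $u^j-u_j=\sum_{i=1}^{j-1}u^{j-1-i}e_i$. With $B=\max(2,|u(z)|)$, this gives
\[
|u^j-u_j|\le B^{j-1}\quad\mbox{for }j\le J_n .
\]
On the other hand, $|u_j(z)|\le Le^h$, since $u_j$ has fewer than $L$ coefficients, each at most one. If $|u(z)|\ge2$, taking $j=J_n$ gives $|u(z)|^{J_n}\le2Le^h$. This proves (\ref{strip}).

For $j\le J_{n+1}$ it follows that $|u_j|\le2B^j\le2e^{2h/\ell}$ in the strip. Shifting the contour in the Fourier coefficients proves (\ref{ind}) for $n+1$. \hfill$\square$

\subsection{Short distances}

Suppose that (\ref{short}) holds for arbitrarily large $T$. Then (\ref{hyp}) holds with $h=cT/(2\ell)$. Fix $n$ and write $y=y_{n+1}$. Choose $t_0\in[0,T]$ with $|u(t_0)|\ge T^{-C}$. Let $S$ be the one of the segments $[-y,0]$ and $[T,T+y]$ that is closer to $t_0$. On this segment $|u|\le e^{-h/2}$.

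The Green potential
\[
{\cal G}(z)=\frac1y\int_S\ln\left|\coth\frac{\pi(z-t)}{4y}\right|dt
\]
vanishes on the lines $\im z=\pm y$ and is harmonic in the strip outside $S$. On $S$ it is at most $\pi$, because $\int_0^\infty\ln\coth x\,dx=\pi^2/8$. The maximum principle and (\ref{strip}) give
\[
\ln|u(t_0)|\le2\ell^{\,n+1}-\frac{h}{2\pi}{\cal G}(t_0).
\]
Since $\ln\coth x\ge2e^{-2x}$, we have ${\cal G}(t_0)\ge2\exp[-\pi(T/2+y)/(2y)]$. Consequently,
\[
h\exp[-\pi T/(4y)]\le C\ell^{\,n+1}.
\]
Taking logarithms and letting $T\to\infty$, we obtain $c\,[1-(2/3)^{n+1}]\le\pi/2$. As $n$ is arbitrary, $c\le\pi/2$. This completes the proof of Theorem 2(a).

\subsection{Long distances}

Suppose that (\ref{long}) holds for arbitrarily large $T$, with $|a|\le1$ and $c>\sqrt2/3$. Put $h=cT^2/(4d)$. Then
\be
\PP_b(\Delta)\le T^3\exp(-4h\Delta^{3/2})\quad\mbox{for }0<\Delta\le2,
\label{hyp2}
\ee
so that (\ref{hyp}) holds.

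{\em The acceleration of the packet varies slowly.} Apply Lemma 2 with $n=0$. We have $|u|\le T^2$ for $|\im z|\le h/3$, while the maximum of $|u|$ on the real axis is at least $T^{-C}$. By the three-lines theorem, $|u|$ exceeds this maximum by at most a factor $1+o(1)$ in the strip $|\im z|\le h/\ell^2$. In particular $|u|<1/2$ there.

Define $A=-9s\arcsin u$, and let $\alpha=|A(t_0)|$ be the maximum of $|A|$ on the real axis, with $t_0\in[0,T]$. Since $|F|\le T$, we have $s\le CT$, and therefore
\be
|A+9F|\lesssim e^{-h}\ \mbox{ on }[T-L,L],\qquad|A(z)|\le(1+o(1))\alpha\ \mbox{ for }|\im z|\le h/\ell^2 .
\label{Aprop}
\ee
Cauchy's estimate shows that $A(z)=(1+o(1))A(t_0)$ for $|z-t_0|=o(h/\ell^2)$.

The laboratory position of the packet, $x_c=b+F$, obeys $\ddot x_c=-9F$. Moreover,
\[
\int_0^T(T/2-t)\,\ddot x_c\,dt=x_c(T)-T\dot x_c(T)/2=d+o(1).
\]
Hence $\alpha\ge(1-o(1))4d/T^2$, that is,
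\be
\alpha h\ge c-o(1).
\label{alow}
\ee
Integrating (\ref{F}) against a fixed smooth bump next to $t_0$, where $F$ is nearly constant, gives also $\alpha\le1+o(1)$.

Put $m=h/\ell^9$ and $y=(6m/\alpha^2)^{1/3}$. Then $y\to\infty$, $y\le Ch/\ell^3$, and $\alpha^2y^2=o(m)$.

{\em Growth in complex time.} Use the test trap with $H_2=p^2/2$ and $g=1$. The state $U_1(t)\vf$ is a coherent state following $x_c(t)$, and $U_2$ describes free motion in the laboratory frame. In the momentum representation, $U_2^{-1}U_1\vf$ is thus given by the following expression with $A$ replaced by $-9F$:
\be
\tilde E(z,p)=(3\pi)^{-1/4}\exp\left\{-\frac{[p-v(z)]^2}{6}+\frac i2\int_0^z\left[(p-v)^2-\frac{A^2}{9}\right]dz'\right\},
\label{Etil}
\ee
where $v(z)=\int_0^zA\,dz'$. By (\ref{Aprop}), $\|\tilde E(t)-E(t)\|\lesssim e^{-h}$ for $|t-t_0|\le L/2$. Norms here are in $L^2(dp)$, and both functions have norm at most one for real $t$.

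The function $\tilde E$ is analytic for $0<\im z\le2y$. The real part of the integral term in (\ref{Etil}) at $z=t+iy'$ equals
\[
-\frac12\re\int_0^{y'}\left[(p-v)^2-A^2/9\right]_{t+i\tau}d\tau .
\]
We have $-\re(p-v)^2\le(\im v)^2\le(1+o(1))\alpha^2\tau^2$. Near $t_0$, moreover, $v(t_0+i\tau)=v(t_0)+i\tau A(t_0)(1+o(1))$. Recall that $\alpha^2y^3/6=m$. We obtain
\be
\sup_t\|\tilde E(t+2iy)\|\le e^{8m+o(m)},\qquad\|\tilde E(t_0+iy)\|\ge e^{m-o(m)} .
\label{growth}
\ee
For the second inequality, the momentum integral is restricted to $|p-v(t_0)|\le\alpha y/\ell$.

{\em Comparison with the spectrum.} Let $W(z)=\exp[-(z-t_0)^2/T^4]$, and let ${\cal B}(\nu)$ be the Fourier transform of $W\tilde E$. Fourier inversion and $|W(t_0+iy)|\ge1$ give
\be
\|\tilde E(t_0+iy)\|\le\int e^{\nu y}\|{\cal B}(\nu)\|\,d\nu .
\label{inv}
\ee
We divide the frequencies into three ranges.

For $\nu\le m/(2y)$ we use $\|{\cal B}\|\le CT^2$. The contribution is at most $T^Ce^{m/2}$.

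For $\nu\ge8m/y$ we shift the contour to $\im z=2y$. By (\ref{growth}), $\|{\cal B}\|\le e^{8m+o(m)-2\nu y}$, and the contribution is at most $e^{o(m)}$.

In the remaining range, $\nu\ge m/(2y)\gg1/T$. Replacing $\tilde E$ by $E$ changes ${\cal B}$ by $\lesssim e^{-h}$. Cutting off the Gaussian $\hat W$ smoothly, write $W=W_1+W_2$, where $\hat W_1$ is supported in $[-1/T,1/T]$, $\|\hat W_1\|_1\le2\pi$ and $\|W_2\|_1\le e^{-T}$. Lemma 1 and (\ref{hyp2}) then give
\[
\|{\cal B}(\nu)\|\le T^C\exp\left[-2h\min(\nu-2/T,2)^{3/2}\right]+e^{-h+o(h)} .
\]
Since $\nu y\le8m=o(h)$, the last term and the frequencies $\nu>2+2/T$ are negligible in (\ref{inv}). For the other frequencies we use $y/T\to0$ and, by (\ref{alow}),
\[
\max_{\nu\ge0}\left(\nu y-2h\nu^{3/2}\right)=\frac{y^3}{27h^2}=\frac{2m}{9\alpha^2h^2}\le\left(\frac{2}{9c^2}+o(1)\right)m .
\]
Because $2/(9c^2)<1$, the right-hand side of (\ref{inv}) is at most $e^{\beta m}$ with a fixed $\beta<1$. This contradicts (\ref{growth}) and completes the proof of Theorem 2.

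\section{Examples and numerical estimations}

For harmonic traps, much smaller probabilities can be guaranteed. Take the velocity proportional to the Kaiser window $I_0(\Delta\sqrt{\tau^2-t^2})$, with $|t|<\tau=(T-1)/2$ \cite{Kaiser}, and smooth it over a unit time. The Fourier transform of the window is $2\sin(\tau\sqrt{\nu^2-\Delta^2})/\sqrt{\nu^2-\Delta^2}$. Formula (\ref{harm}) then gives $P\le Cd^2T^2e^{-\Delta T}$ for all frequencies $\omega\ge\Delta$ at once, at any fixed $\Delta$.

Inequality (\ref{single}) shows that neither this trajectory nor any other keeps such accuracy for general traps. The obstruction requires very little anharmonicity: the test traps used for short distances are harmonic apart from a sinusoidal coupling of amplitude at most $T^{-3}$.

In ordinary units, with reference frequency $\omega$, total mass $M$ and energy gap $\Delta=\hbar\omega$, the two exponents are
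\be
S_1=\frac{\pi\,\omega T}{2\ln(\omega T)},\qquad S_2=\frac{\sqrt2}{3}\,\frac{x_0}{d}\,(\omega T)^2,\qquad x_0=\sqrt{\frac{\hbar}{M\omega}} .
\ee
They coincide at $d\approx0.3\,x_0\,\omega T\ln(\omega T)$. For the values $\omega=100$\,s$^{-1}$ and $M=10^{-22}$\,g used in \cite{Dodonov}, $x_0\approx3\,\mu$m. If $T=1$\,s, then $S_1\approx34$, against $100$ for harmonic traps. The two regimes meet near $d\approx0.45$\,mm, and $S_2\approx15$ for $d=1$\,mm. These figures are only the leading asymptotic exponents, without prefactors or corrections. They suggest that both regimes are relevant to atomic transport.

Theorem 2 concerns straight-line motion designed for a range of gaps, and its lower bounds use traps with two internal states. For a gap known exactly, the short-distance constant is fixed by (\ref{single}) only within a factor of two, and the long-distance constant is not shown to be optimal. The optimal exponent in the crossover region $d\sim T\ln T$ also remains open, although Theorem 1 applies there.

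\end{document}
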